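# Concentration of local quantum observables, one edge at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Palma and Pastorello proved concentration inequalities for local observables whose terms may act on spins at arbitrary distance, both in product states and in states with finite correlation length. We give one short proof of both, with the same constants. It replaces their graph enumeration and resummation by an induction that adds one edge to a graph. It also improves their exponent $n^{1/(2d+1)}$ for correlated states to $n^{1/(d+1)}$. The improvement carries over to their transportation-cost inequality and to the equivalence of ensembles.

## 1. Statement and background

### The theorem

Let $\omega$ be a state of $n$ finite-dimensional spins, and write $\langle X\rangle=\operatorname{Tr}\omega X$. Consider an observable

$$H=c\,\mathbb 1+\sum_{\emptyset\ne\Lambda\subseteq[n]}\tilde h_\Lambda,\qquad 2\sum_{\Lambda\ni x}\|\tilde h_\Lambda\|\le L\quad\text{for every site }x,$$

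where $\tilde h_\Lambda$ is Hermitian and acts on $\Lambda$, and $L>0$. The infimum of $L$ over all decompositions is the *local norm* $\|H\|_{\rm loc}$ of [1]. Our results hold for every decomposition, including an optimal one.

Put $h_\Lambda=\tilde h_\Lambda-\langle\tilde h_\Lambda\rangle$ and $H_0=H-\langle H\rangle=\sum_\Lambda h_\Lambda$. Since $\|h_\Lambda\|\le2\|\tilde h_\Lambda\|$,

$$\sum_{\Lambda\ni x}\|h_\Lambda\|\le L,\qquad\text{and hence}\qquad\sum_\Lambda|\Lambda|\,\|h_\Lambda\|\le nL.\tag{1}$$

Fix a reflexive, symmetric relation "near" on the sites. Two regions are near if some site of one is near some site of the other. We call $\omega$ **$(V,\varepsilon)$-clustering** if each site is near at most $V$ sites, and

$$|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le\varepsilon\|X\|\|Y\|$$

for all Hermitian $X,Y$ acting on regions that are not near. This covers both classes of states in [1].

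* **Product states** are $(1,0)$-clustering, with "near" meaning "equal".
* **States with correlation length $\xi$** satisfy, by definition, the displayed inequality with $\varepsilon=Ce^{-r/\xi}$ for disjoint regions at distance $r$ in a given metric. Suppose that balls of radius $l$ contain at most $Al^d$ sites, and declare each site near the sites in its ball. Then $\omega$ is $(V,Ce^{-l/\xi})$-clustering for every $V\ge Al^d$.

Finally, let

$$\varphi(s)=e^s-1-\frac s2 .$$

This function is convex and increasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi'(s)=e^s-\frac12$.

**Theorem 1.** *If $\omega$ is $(V,\varepsilon)$-clustering, then*

$$\langle e^{H_0}\rangle\le\exp\Big(\sum_\Lambda\|h_\Lambda\|\,\varphi\big(V|\Lambda|L\big)\Big)+\varepsilon e^{nL}.\tag{2}$$

For product states this is exactly Theorem 3.1 of [1]. Section 3 deduces the other concentration inequalities proved in [1], and Section 4 gives the applications.

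### Previous results

Anshu [2] proved Gaussian tails in product states when each term overlaps boundedly many others. For states with finite correlation length, Anshu [2] and Kuwahara and Saito [3] bounded the probability of an extensive deviation by $\exp(-\Omega(n^{1/(d+1)}))$. They assume a $d$-dimensional lattice and terms of bounded diameter. Kuwahara [4] treated general few-body observables in product states, with a logarithmic loss in the exponent. Wild and Alhambra [5] derived concentration for local Hamiltonians in product states from a cluster expansion.

De Palma and Pastorello [1] need no restriction on overlaps or diameters and have no logarithmic loss. For correlated states they obtain $\exp(-\Omega(n^{1/(2d+1)}))$. Theirs is the only proof of these results known to me. After a Taylor expansion of $e^{H_0}$, it proceeds as follows:

1. Bound each moment by a sum over labelled graphs, weighted by intersection sizes.
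2. Reduce to edge-minimal graphs and classify these as star forests.
3. Count the labelled forests with given component sizes, and resum the resulting multiple series.
4. Estimate the weight of the stars of each size.
5. Rework the estimates with enlarged regions for correlated states.

### What is new

Steps 1–4 are replaced by one elementary induction, Lemma 2. To make it applicable, we approximate $e^{H_0}$ by a finite product, whose expansion is a plain sum over subsets. No graphs are classified or counted, and no factorials or infinite series appear. Step 5 disappears because one proof covers both kinds of state.

The proof also gives $Al^d$ where [1] has $(Al^d)^2$. This extends the exponent $1/(d+1)$ of [2, 3] to terms of arbitrary diameter, without a lattice.

Two ingredients come from earlier work. The observation that a product with an isolated centred factor has negligible expectation is used in [2] and [1]. The function $\varphi$ comes from the count of stars in [1], and the set removed in our induction step is a single such star. The deductions in Sections 3 and 4 are standard and follow [1]. No result of [1] is assumed.

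## 2. The proof

Let $G$ be a finite simple graph with vertex weights $w_i\ge0$. Write $N(i)$ for the set of neighbours of $i$, and put

$$b_i=\sum_{j\in N(i)}w_j,\qquad w(S)=\prod_{i\in S}w_i .$$

Call a vertex set $S$ *good* if each of its vertices has a neighbour in $S$. The empty set is good and has weight $1$.

**Lemma 2.** $\displaystyle Z(G):=\sum_{S\text{ good}}w(S)\le\exp\Big(\sum_iw_i\,\varphi(b_i)\Big).$

*Proof.* If there are no edges, both sides equal $1$. Assume the bound for $G$, and add a new edge $ij$. Below, $N$ and $b$ refer to $G$.

Let $S$ be good in $G+ij$ but not in $G$. Then $S$ contains $i$ and $j$, and at least one of them has no $G$-neighbour in $S$. Split $S\setminus\{i,j\}$ into the set $I$ of vertices with no neighbour in $S\setminus\{i,j\}$, and the rest $R$. The set $R$ is good in $G$. Every vertex of $I$ is adjacent to $i$ or to $j$. As one of these two has no $G$-neighbour in $S$,

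$$I\subseteq N(i)\quad\text{or}\quad I\subseteq N(j).$$

The subsets of $N(i)$ have total weight $\prod_{v\in N(i)}(1+w_v)\le e^{b_i}$, and likewise for $j$. Counting the empty set only once, the possible sets $I$ have total weight at most

$$e^{b_i}+e^{b_j}-1=\varphi'(b_i)+\varphi'(b_j).$$

The pair $(I,R)$ determines $S$, and $w(S)=w_iw_j\,w(I)\,w(R)$. Therefore

$$Z(G+ij)\le(1+\delta)Z(G)\le e^\delta Z(G),\qquad\delta=w_iw_j\big(\varphi'(b_i)+\varphi'(b_j)\big).$$

The new edge raises $b_i$ by $w_j$ and $b_j$ by $w_i$. By convexity, it raises $\sum_vw_v\varphi(b_v)$ by at least $\delta$. So the bound holds for $G+ij$. ∎

*Proof of Theorem 1.* In any fixed order of the factors, $\prod_\Lambda(\mathbb 1+h_\Lambda/m)=\mathbb 1+H_0/m+O(m^{-2})$. Hence, as in Lie's product formula,

$$\Pi_m:=\Big(\prod_\Lambda(\mathbb 1+h_\Lambda/m)\Big)^m\longrightarrow e^{H_0}\qquad(m\to\infty).$$

Write $\Pi_m=(\mathbb 1+X_1)(\mathbb 1+X_2)\cdots(\mathbb 1+X_M)$, where the list $X_1,\dots,X_M$ contains $m$ copies of each $h_\Lambda/m$. Let $\Lambda_i$ be the region of $X_i$, and let $w_i=\|X_i\|$.

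Form a graph $G$ on $[M]$ by joining $i\ne j$ when $\Lambda_i$ and $\Lambda_j$ are near. At most $V|\Lambda_i|$ sites are near $\Lambda_i$. By (1), the indices whose regions contain a given site have total weight at most $L$. Thus $b_i\le V|\Lambda_i|L$.

Expand $\Pi_m=\sum_{S\subseteq[M]}X_S$, where $X_S$ is the ordered product of the $X_i$ with $i\in S$. If $S$ is good, use $\operatorname{Re}\langle X_S\rangle\le w(S)$.

Otherwise some $i\in S$ has no neighbour in $S$. Then $Y=X_{S\setminus\{i\}}$ acts on a region that is not near $\Lambda_i$. In particular, $X_i$ commutes with every factor of $Y$, and $X_S=X_iY$. Since $\langle X_i\rangle=0$, clustering gives

$$\operatorname{Re}\langle X_S\rangle=\Big\langle X_i\,\frac{Y+Y^\dagger}2\Big\rangle\le\varepsilon\,w(S).$$

Summing over $S$, and using Lemma 2 and (1), we get

$$\operatorname{Re}\langle\Pi_m\rangle\le Z(G)+\varepsilon\prod_i(1+w_i)\le\exp\Big(\sum_\Lambda\|h_\Lambda\|\,\varphi(V|\Lambda|L)\Big)+\varepsilon e^{nL}.$$

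Let $m\to\infty$. ∎

## 3. The concentration inequalities

Now let $H$ be *$k$-local*, meaning that all regions in the decomposition defining $L$ have $|\Lambda|\le k$. This is also the hypothesis used in [1], whose proofs require $|\Lambda|\le k$ of the decomposition attaining the local norm.

By convexity, $\varphi(V|\Lambda|L)\le\frac{|\Lambda|}k\varphi(VkL)$. Applying Theorem 1 and (1) to $tH$, with $t>0$, gives

$$\langle e^{tH_0}\rangle\le\exp\Big(\frac{ntL}k\,\varphi(VktL)\Big)+\varepsilon e^{ntL}.\tag{3}$$

At $t=1$, the case $(V,\varepsilon)=(1,0)$ is Corollary 3.1 of [1]. The case $(V,\varepsilon)=((Al^d)^2,Ce^{-l/\xi})$ is Theorem 3.4 of [1]. This value of $V$ is allowed because a ball contains its centre, so $Al^d\ge1$.

For $a>0$, Markov's inequality gives

$$\mathbb P(H\ge\langle H\rangle+na)\le Q(a):=\inf_{t>0}e^{-tna}\langle e^{tH_0}\rangle .$$

As in [1], let

$$F=\max_{s>0}\ s\Big(\frac{ak}L-\varphi(s)\Big)>0,$$

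and let $s^*$ be the maximiser. Take $t=s^*/(VkL)$ in (3). Since the first term on the right of (3) is at least $1$,

$$Q(a)\le\big(1+\varepsilon e^{ns^*/(kV)}\big)\exp\Big(-\frac{nF}{k^2V}\Big).\tag{4}$$

**Product states.** Here (4) reads $Q(a)\le e^{-nF/k^2}$, which is Theorem 3.2 of [1].

**Finite correlation length.** Here $\varepsilon=Ce^{-l/\xi}$, so the prefactor in (4) is at most $1+C$ whenever $Vl\ge\xi ns^*/k$.

The choice $V=A^2l^{2d}$ and $l^{2d+1}=\xi n(ks^*+F)/(kA^2)$ meets this condition. It gives exactly Corollary 3.2 of [1]:

$$Q(a)\le(1+C)\exp\left(-\frac{n^{1/(2d+1)}\,F}{k^2A^2\,\big[\xi(ks^*+F)/(kA^2)\big]^{2d/(2d+1)}}\right).\tag{5}$$

The choice $V=Al^d$ and $l^{d+1}=\xi ns^*/(kA)$ also meets the condition. It gives the better exponent:

$$Q(a)\le(1+C)\exp\left(-\frac{n^{1/(d+1)}\,F}{k^2A\,\big[\xi s^*/(kA)\big]^{d/(d+1)}}\right).\tag{6}$$

Each of (5) and (6) needs the ball bound $Al^d$ only at its chosen radius $l$. The same is true of the proof of (5) in [1]. That paper states the ball bound for all $l>0$, although it cannot hold as $l\to0$. If it holds for all $l\ge1$ and the other parameters are fixed, then (5) and (6) apply for all large $n$.

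## 4. Transportation cost and equivalence of ensembles

The $k$-local Wasserstein distance $W_k(\rho,\omega)$ of [1] is the maximum of $\operatorname{Tr}(\rho-\omega)H$ over $k$-local $H$ with $L=1$. The measured relative entropy $S_M(\rho\|\omega)$ is the supremum, over all measurements, of the Kullback–Leibler divergence $D$ between the outcome distributions. By data processing, it is at most the quantum relative entropy $S(\rho\|\omega)$.

**Corollary 3.** *Let $\omega$ have correlation length $\xi$, and suppose that $W_k(\rho,\omega)\ge na>0$. Then (5) and (6) hold with $L=1$ and with $Q(a)$ replaced by $e^{-S_M(\rho\|\omega)}$.*

*Proof.* Take an optimal $H$, so that $\operatorname{Tr}\rho H_0\ge na$. Let $p$ and $q$ be the distributions of $H_0$ in the states $\rho$ and $\omega$. By Jensen's inequality, for every $t>0$,

$$\langle e^{tH_0}\rangle\ge\sum_{\lambda:\,p_\lambda>0}p_\lambda\,\frac{q_\lambda}{p_\lambda}\,e^{t\lambda}\ge e^{tna-D(p\|q)}.$$

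Hence $e^{-S_M(\rho\|\omega)}\le Q(a)$. ∎

With (5) and $a=W_k(\rho,\omega)/n$, this is Theorem 4.1 of [1], with the test observable in its formula normalised to local norm $1$.

Now fix $k,A,d,C,\xi$, and assume the ball bound for all $l\ge1$. By (6), for each fixed $a>0$, the inequality $W_k\ge na$ forces $S_M=\Omega(n^{1/(d+1)})$. Therefore

$$S(\rho\|\omega)=o\big(n^{1/(d+1)}\big)\quad\Longrightarrow\quad W_k(\rho,\omega)=o(n).\tag{7}$$

Suppose in addition that $\omega=e^{-\beta K}/\mathcal Z$ is a Gibbs state, with $\beta\ge0$ fixed.

**States with the same energy.** If $\operatorname{Tr}\rho K=\operatorname{Tr}\omega K$, then $S(\rho\|\omega)=S(\omega)-S(\rho)$. So an entropy deficit $o(n^{1/(d+1)})$ implies $W_k(\rho,\omega)=o(n)$.

**Microcanonical states.** Suppose that the spectrum of $K$ has width $B=O(n)$, as it does when $\|K\|_{\rm loc}=O(1)$. Let $\nu(E)$ count the eigenvalues in $(E-\Delta,E]$ with multiplicity, and let $E^*$ maximise $e^{-\beta E}\nu(E)$. Let $\rho$ be the normalised spectral projector for $(E^*-\Delta,E^*]$.

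At most $1+B/\Delta$ intervals of the form $(E-\Delta,E]$ cover the spectrum. Each contributes at most $e^{\beta\Delta}e^{-\beta E^*}\nu(E^*)$ to $\mathcal Z$. Thus

$$S(\rho\|\omega)\le\log\mathcal Z+\beta E^*-\log\nu(E^*)\le\beta\Delta+\log(1+B/\Delta).$$

By (7), $W_k(\rho,\omega)=o(n)$ whenever

$$\exp\big(-o(n^{1/(d+1)})\big)\le\Delta\le o\big(n^{1/(d+1)}\big).$$

This contains Theorem 5.1 of [1], which has $2d+1$ in place of $d+1$.

## 5. The sizes of the regions cannot be ignored

One might hope to bypass Theorem 1 with a McDiarmid inequality. Section 3.2.1 of [1] asks whether every product state satisfies

$$\mathbb P(H\ge\langle H\rangle+na)\le\exp\big(-2na^2/\|H\|_{\rm Lip}^2\big).$$

Here $\|H\|_{\rm Lip}=2\max_x\min\|H-H^{(x)}\|$, with the minimum over observables $H^{(x)}$ acting trivially on site $x$. Dropping the terms that contain $x$ shows that $\|H\|_{\rm Lip}\le L$.

The answer is no. Take $n$ qubits in the state $|0^n\rangle$, and let

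$$H=\sum_x|1\rangle\langle1|_x+\big(|0\rangle\langle1|+|1\rangle\langle0|\big)^{\otimes n}.$$

Then $\langle H\rangle=0$. Subtracting $\frac12$ from each projector shows that $L=3$ is admissible.

On the invariant span of $|0^n\rangle$ and $|1^n\rangle$, the observable has matrix $\begin{pmatrix}0&1\\1&n\end{pmatrix}$. Its larger eigenvalue $\lambda$ lies in $[n,n+1]$ and has eigenvector $(1,\lambda)$. Hence

$$\mathbb P(H\ge n)=\frac1{1+\lambda^2}\ge\frac1{1+(n+1)^2},$$

which exceeds $e^{-2n/9}$ for large $n$. So some dependence on $|\Lambda|$, as in (2), is necessary.
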